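\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\title{Convergent Analytic Solutions for\\ Coulomb plus Confining Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The energy spectra of Coulomb plus power-law and Coulomb plus Yukawa
potentials are obtained, in parametric form, as sums of convergent series
whose coefficients follow from an algebraic recursion. For the Cornell
potential the solution is an explicit factorial series. It converges to
the exact value for every radial and orbital quantum number, uniformly
from weak to strong coupling. For an arbitrary positive power and for the
Yukawa term, a series with stretched-exponential convergence is obtained
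after a conformal change of variable.
\end{abstract}

\section{Introduction}

A Coulomb attraction accompanied by a second central force appears in
several branches of physics. With a linear term it is the Cornell model of
quarkonium \cite{Cor}. With a Yukawa term it is the exponentially screened
Coulomb potential of solid-state and plasma physics \cite{Ad}. When the two
forces are comparable, neither can be treated as a perturbation.

Dineykhan and Nazmitdinov \cite{DN} studied both problems by the
oscillator representation method (ORM). They change the radial variable so
that the wave function decays like a Gaussian, and then optimize an
oscillator in a space of variable dimension. Their zeroth approximation
gives compact formulae at all couplings, but it has a fixed error. For
$V=-1/r+4r$, for example, their Table 1 lists $2.7972$ against $2.79575$.
Higher corrections are defined, but are not shown to converge, and the
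authors point to the summation of perturbation series for these potentials
as an unsettled problem.

Other analytic results fall into three groups. Envelope and auxiliary-field
formulae \cite{Hall,AFM} give rigorous bounds with a finite gap.
Bohr--Sommerfeld and Birman--Schwinger calculations give further
approximations (see \cite{dVT,Civ} for recent work). Finally, there are
expansions to high order, in the coupling \cite{Nap} or in the inverse
angular momentum \cite{IPS,Pop,KT}. These diverge in general (see
\cite{BB}) and are truncated or resummed numerically.

On the rigorous side, convergent summations are known for the quartic
oscillator \cite{LMSW,GKS}, whose radial version is equivalent to the
Cornell problem at negative energy. Exact WKB analysis gives Borel summable
eigenvalue expansions for polynomial potentials at small $\hbar$
\cite{DDP,BRS}. It also gives convergent factorial series for wave
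functions away from turning points \cite{DLS,Nem}. Analyticity in the
angular momentum was studied for pure power potentials by Grosse and Martin
\cite{GM}. We know of no proof that the oscillator expansion for the
potentials of \cite{DN} can be summed to the exact levels at all couplings
and down to $\ell=0$. Such a proof is the aim of this paper.

Two steps are needed. First, we choose the variable in which the leading
part of the Hamiltonian is exactly an oscillator, and compare eigenvalues
on different complex segments. This gives Borel summability at large $\ell$
together with a domain of analyticity for the Borel transform. Second, we
must reach the physical values of $\ell$. For $V=-1/r+gr^\nu$ with
$0<\nu\le1$, we show that in a suitable parametrization the levels never
cross in the half-plane $\Re\ell>-1/2$. The proof adapts the zero-counting
method of Loeffel and Martin \cite{LMSW,GM}. For the other potentials a
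conformal map avoids possible crossings.

Sect.~2 sets up the expansion and its summation. Sect.~3 gives the spectra,
in Theorems \ref{T1}--\ref{T3}, and Sect.~4 discusses their scope. The
longer proofs are in the appendices.

\section{The Oscillator Expansion and Its Summation}

Let $n$ be the number of radial nodes, and put
$\lambda=\ell+\frac12$ and $N=n+\frac12$. The substitution
$\psi(r)=r^{-1/2}u(x)$, $r=r_0e^x$, brings the radial equation for
$-\frac12\Delta+V$ to the form
\begin{equation}\label{rad}
u''=\bigl[\lambda^2-2r^2(E-V(r))\bigr]u,\qquad u(\pm\infty)=0 .
\end{equation}
In Sect.~3 both of our problems will be written as
\begin{equation}\label{main}
u''=\bigl[\lambda^2p(x)-\lambda\eps\,w(x)+U(x)\bigr]u,\qquad u(\pm\infty)=0,
\end{equation}
with eigenvalue $\eps$. Here $\nu>0$, $\beta=\nu+2$, $0\le b\le2/\nu$, and
\begin{equation}\label{p}
p=1-a_1e^x-a_2e^{2x}+be^{\beta x},\qquad
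a_1=2-\nu b,\quad a_2=(\nu+1)b-1 .
\end{equation}
Equivalently, $p=(e^x-1)^2+bq$ with
$q=e^{\beta x}-(\nu+1)e^{2x}+\nu e^x$. Bernoulli's inequality gives
$q\ge0$. Hence $p>0$ except for a double zero at $x=0$, where
\[
p=\omega^2x^2+p_3x^3+p_4x^4+\dots,\qquad
\omega^2=1+\tfrac12\nu(\nu+1)b .
\]
We need two choices of $w$ and $U$:
\begin{align*}
\text{(P)}\quad& w=1-p,\quad U=0;\\
\text{(Y)}\quad& b=0,\quad w=e^x,\quad U=\tilde Be^x\exp(-\tilde ce^x),
\quad \tilde B\in\mathbb R,\ \tilde c>0 .
\end{align*}

Let $\varphi=\sqrt p$, with $\varphi\sim\omega x$ at the origin. Insert
$u'/u=-\lambda\varphi+\sum_{k\ge0}M_k\lambda^{-k}$ and
$\eps=\sum_{k\ge0}\eps_k\lambda^{-k}$ into Eq.~(\ref{main}). This gives
\begin{equation}\label{rec}
\begin{split}
2\varphi M_0&=\eps_0w-\varphi',\\
2\varphi M_k&=\eps_kw+M_{k-1}'+\sum_{i+j=k-1}M_iM_j-\delta_{k1}U
\qquad(k\ge1).
\end{split}
\end{equation}
The coefficients $\eps_k$ are fixed by
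\begin{equation}\label{res}
\operatorname*{Res}_{x=0}M_k=n\,\delta_{k0}.
\end{equation}
This is the known $\hbar$-expansion; see \cite{KT} and references therein.
It gives $\eps_0=2\omega N$. Each further step takes finitely many
arithmetic operations on Taylor coefficients.

To sum the series we use a property of the kind familiar from the
Ramis--Sibuya theorem \cite{Bal}. Let $\sigma>0$ and $0<\delta<\pi/2$. We
say that a function $F$, defined for large positive $\lambda$, has
\emph{type $(\sigma,\delta)$} if for every $\sigma_1<\sigma$ and every small
$\gamma>0$ there are $R$ and $C$ such that
\begin{itemize}
\item $F$ is analytic and bounded for $|\lambda|>R$,
$|\arg\lambda|<\pi/2+\delta-\gamma$;
\item some function $F_-$ is analytic and bounded for $|\lambda|>R$,
$|\arg(-\lambda)|<\pi/2-\gamma$;
\item $|F-F_-|\le Ce^{\sigma_1\Re\lambda}$ where both are defined.
\end{itemize}
The type is unchanged by a substitution $\lambda=\mu+\rho(\mu)$ with $\rho$
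analytic and bounded near infinity.

\begin{proposition}\label{P1}
In cases (P) and (Y), for large $\lambda$, Eq.~(\ref{main}) has an eigenvalue
$\eps(\lambda)\sim\sum\eps_k\lambda^{-k}$ whose eigenfunction has $n$ nodes.
It has type $(\sigma,\delta)$ for some $\sigma,\delta$ depending only on
$\nu$, with $R$ and $C$ independent of $b$. In case (P) with $\nu=1$, the
product $\sigma\tan\delta$ may be any number in $(0,2\pi)$, provided
$\delta$ is small enough.
\end{proposition}

The proof is in Appendix A. For $F\sim\sum_{j\ge0}F_j\mu^{-j}$, define the
Borel transform
\[
\widehat F(t)=\sum_{j\ge1}F_j\frac{t^{j-1}}{(j-1)!}.
\]
We use two classical rearrangements \cite{Wen,Cal}. The first is the
factorial series with parameter $h>0$,
\begin{equation}\label{fac}
F(\mu)=F_0+\sum_{k\ge1}\frac{A_k}{(h\mu)_k},\qquad
A_k=\sum_{j=1}^k\genfrac{[}{]}{0pt}{}{k-1}{j-1}h^jF_j .
\end{equation}
Here $(z)_k=z(z+1)\cdots(z+k-1)$, and the brackets are unsigned Stirling
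numbers of the first kind. The second has parameters $\sigma_0>0$ and
$m\in\mathbb N$:
\begin{equation}\label{con}
F(\mu)=F_0+\sum_{k\ge0}T_kI_k(\mu),\qquad
I_k(\mu)=\int_0^\infty e^{-\mu t}\bigl[1-(1+t/\sigma_0)^{-m}\bigr]^kdt .
\end{equation}
Here $T_k$ is the coefficient of $z^k$ in
$\widehat F\bigl(\sigma_0[(1-z)^{-1/m}-1]\bigr)$, a linear combination of
$F_1,\dots,F_{k+1}$. Each $I_k$ is a finite sum of exponential integrals.

\begin{proposition}\label{P2}
Let $F$ have type $(\sigma,\delta)$ and continue analytically to
$\Re\mu>\mu_0\ge0$. Fix a real $\mu>\mu_0$.

(a) If $\pi h/2<(\sigma-h\log2)\tan\delta$, then Eq.~(\ref{fac}) holds. The
remainder after $K$ terms is $O(K^{-h(\mu-\mu_0)+\eta})$ for every $\eta>0$.

(b) If $\sigma_0<\sigma$ and $m$ is large enough, then Eq.~(\ref{con})
holds. The remainder is $O(\exp(-c_0K^{1/(m+1)}))$ for some $c_0>0$.

The estimates are uniform over families with common type constants and
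common bounds on compact subsets of the half-plane.
\end{proposition}

The proof is in Appendix B.

Analyticity in a half-plane can be produced by a change of variable.
Suppose that $F(\lambda)$ has type $(\sigma,\delta)$ and continues
analytically along the real axis down to $\lambda=1/4$. Then it is analytic
for $\Re\lambda>0$, $|\lambda|>R$, and also within some distance $d>0$ of the
segment $[\frac14,R+1]$. Put
\begin{equation}\label{map}
\lambda(\mu)=\tfrac14+\mu^\kappa(\mu+M)^{1-\kappa},\qquad
0<\kappa<1,\quad M>0 .
\end{equation}
For $\Re\mu>0$ we have $\Re\lambda>\frac14$ and
$|\lambda-\frac14|\ge|\mu|$. If $|\lambda-\frac14|>R$, then $|\lambda|>R$.
Otherwise $|\mu|\le R$, and
\[
|\Im\lambda|\le R\,(\kappa\pi/2+R/M)<d
\]
for small $\kappa$ and large $M$. Thus $F(\lambda(\mu))$ is analytic for
$\Re\mu>0$. It has the same type, so Proposition \ref{P2} applies with
$\mu_0=0$.

\section{Coulomb Type Potentials}

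\subsection{Coulomb plus power-law potentials}

Let $V=-1/r+gr^\nu$ with $g,\nu>0$. For a level $E$, let $\Lambda^2>0$ be the
maximum of $2r^2(E-V(r))$, attained at $r_0$. With $r=r_0e^x$, the function
$f=2r^2(E-V)/\Lambda^2$ is a combination of $e^x$, $e^{2x}$ and
$e^{\beta x}$, with $f(0)=1$ and $f'(0)=0$. Therefore $f=1-p$ for some
$b\in(0,2/\nu)$. Comparison of coefficients gives $r_0=a_1\Lambda^2/2$ and
\begin{equation}\label{par}
g=\frac{2^{\nu+1}b}{(2-\nu b)^{\nu+2}\Lambda^{2\nu+2}},\qquad
E=\frac{2[(\nu+1)b-1]}{(2-\nu b)^2\Lambda^2}.
\end{equation}
These are the formulae for a classical circular orbit of angular momentum
$\Lambda$. Thus $\Lambda$ is the effective quantum number for which envelope
theory supplies bounds \cite{Hall,AFM}. We shall compute it exactly.

Eq.~(\ref{rad}) now reads
\begin{equation}\label{Lam}
u''=(\lambda^2-\Lambda^2f)\,u,\qquad u(\pm\infty)=0 .
\end{equation}
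The operator $\Lambda^{-2}(-d^2/dx^2+\lambda^2)-f$ decreases strictly with
$\Lambda$. It is positive for $\Lambda\le\lambda$, and its essential spectrum
is positive. Also, $f\ge1/2$ on an interval independent of $b$. By Sturm
theory, for each $\lambda>0$ there is therefore exactly one value
$\Lambda_n(\lambda)>\lambda$ for which $u$ has $n$ nodes, and it is bounded
uniformly in $b$. As $b$ runs over $(0,2/\nu)$, Eq.~(\ref{par}) with
$\Lambda=\Lambda_n$ traces the whole curve $E_{n\ell}(g)$, $0<g<\infty$.

Eq.~(\ref{Lam}) is case (P) of Eq.~(\ref{main}), with
$\Lambda^2=\lambda^2+\lambda\eps$. The difference
\[
\Lambda_n-\lambda=\lambda\bigl(\sqrt{1+\eps/\lambda}-1\bigr)
\]
is analytic in $(1/\lambda,\eps)$ for large $\lambda$ and bounded $\eps$. So
it has the same type as $\eps$. In terms of the shifted parameter of
\cite{IPS},
\[
L=\lambda+\omega N,
\]
Eqs.~(\ref{rec}) and (\ref{res}) give
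$\Lambda_n-L\sim\sum_{j\ge1}F_jL^{-j}$. The $F_j$ are rational functions of
$b,\nu,\omega,N$. The first one is the usual anharmonic correction,
\[
F_1=\frac{\omega^2N^2}{2}+\frac{3p_4}{4\omega^2}\Bigl(N^2+\frac14\Bigr)
-\frac{15p_3^2}{16\omega^4}\Bigl(N^2+\frac7{60}\Bigr).
\]

\begin{theorem}\label{T1}
Let $0<\nu\le1$ and $0<b<2/\nu$. For every $n$, the function
$\Lambda_n(\lambda)$ is analytic for $\Re\lambda>0$ and has positive real
part there. There is a number $h_\nu>0$, with $h_1=4$, such that for
$0<h<h_\nu$ and all $n,\ell\ge0$
\begin{equation}\label{sol}
\Lambda_n=L+\sum_{k=1}^\infty\frac{A_k}{hL(hL+1)\cdots(hL+k-1)},
\end{equation}
with $A_k$ given by Eq.~(\ref{fac}). For every $\eta>0$, the remainder after
$K$ terms is at most $CK^{-h(\ell+1/2)+\eta}$, with $C$ independent of $b$.
\end{theorem}

\begin{proof}
The first statement is proved in Appendix C. Since $\Re\Lambda_n>0$ and
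$\Lambda_n(1)$ is bounded in $b$, Carath\'eodory's inequality bounds
$\Lambda_n$ on compact subsets of the half-plane, uniformly in $b$. Apply
Propositions \ref{P1} and \ref{P2}(a) to $F=\Lambda_n-L$, with $\mu=L$ and
$\mu_0=\omega N$. The condition on $h$ holds for all small $h$. For $\nu=1$
and $h<4$, choose $\sigma\tan\delta$ between $\pi h/2$ and $2\pi$, and then
take $\delta$ small.
\end{proof}

\begin{theorem}\label{T2}
Let $\nu>0$ and $n,\ell\ge0$. Take $\sigma_0$ and $\kappa$ small enough, $M$
large enough, and then $m$ large enough. Then Eq.~(\ref{con}) holds for
$F(\mu)=\Lambda_n(\lambda(\mu))-\lambda(\mu)$ at the point $\mu>0$ where
$\lambda(\mu)=\ell+\frac12$. The remainder is at most
$C\exp(-c_0K^{1/(m+1)})$. All parameters and constants can be chosen
independently of $b$.
\end{theorem}

\begin{proof}
By Sect.~2, it suffices to show that $\Lambda_n$ is analytic and bounded near
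$[\frac14,R+1]$, uniformly in $b$. We have $\lambda^2=\Lambda^2-e(\Lambda)$,
where $e$ is eigenvalue number $n$ of $-d^2/dx^2+\Lambda^2p$. It is simple
and lies at least $1/16$ below the essential spectrum. Since $q\ge0$, the
min--max values are continuous in $(b,\Lambda)$, including at $b=0$. By
compactness, $e$ is uniformly isolated.

A change of $\Lambda^2$ is a form-bounded perturbation, uniformly in $b$.
Hence $e$ is analytic and bounded in discs of fixed radius
\cite[Ch.~VII]{Kato}. For normalized $u$,
\[
\frac{d\lambda^2}{d\Lambda^2}=\int fu^2dx\ge\frac{\lambda^2}{\Lambda^2}.
\]
So the inverse function is also analytic and bounded in discs of fixed
radius.
\end{proof}

These estimates carry over to the energy at a given coupling. Let
$\Lambda^{(K)}$ be either truncated sum, with $K$ large, and define
$(g_K,E_K)$ by Eq.~(\ref{par}) with $\Lambda=\Lambda^{(K)}$. By continuity in
$b$, $g_K$ takes every positive value. Eq.~(\ref{Lam}) shows that $E_K$ is
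the exact $(n,\ell)$ level of
\[
-\tfrac12 z\Delta-1/r+g_Kr^\nu,\qquad z=(\Lambda^{(K)}/\Lambda_n)^2 .
\]
For $z$ near $1$ this level is at most $Cg_K^{2/\beta}$, and
$\langle1/r\rangle\le\langle-\Delta\rangle^{1/2}$. Hence
$\langle-\Delta\rangle\le C(1+g_K^{2/\beta})$. The Hellmann--Feynman formula
in $z$ now gives
\begin{equation}\label{err}
|E_K-E_{n\ell}(g_K)|\le C\bigl(1+g_K^{2/(\nu+2)}\bigr)\,
|\Lambda^{(K)}-\Lambda_n| .
\end{equation}
Measured on the natural energy scale, the error tends to zero uniformly over
$0<g<\infty$.

For the Cornell potential, $p=(e^x-1)^2(1+be^x)$, $\omega=\sqrt{1+b}$,
$p_3=1+2b$ and $p_4=(7+25b)/12$. The solution begins
\[
\Lambda_n=L+\frac{b\,[\,4(8b^2-11b-4)N^2+4-3b\,]}{64(1+b)^2L}+\dots
\]
Two limits check the algebra. As $b\to0$, these terms reproduce the
first-order shift $\frac12g[3(n+\ell+1)^2-\ell(\ell+1)]$ of every hydrogen
level. As $b\to2$, Eq.~(\ref{par}) gives $E/g^{2/3}\to\frac32\Lambda^{2/3}$.
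For $n=\ell=0$ we then have $L=(1+\sqrt3)/2$ and $F_1=1/72$. The two terms
give $1.85586$, against the exact $1.85576$. At intermediate coupling more
terms are needed for this accuracy.

\subsection{The exponentially screened Coulomb potential}

In the units of \cite{DN}, the equation is
\begin{equation}\label{esc}
\Bigl[-\Delta-\frac2r+B\frac{e^{-cr}}r\Bigr]\Psi=E\Psi ,\qquad c>0 .
\end{equation}
We allow either sign of $B$. For a level $E=-1/\Lambda^2$, $\Lambda>0$, put
$r=\lambda\Lambda e^x$. The radial equation becomes case (Y) of
Eq.~(\ref{main}), with
\begin{equation}\label{parY}
\Lambda=\lambda+\frac\eps2,\qquad E=-\frac1{\Lambda^2},\qquad
B=\frac{\tilde B}{\lambda\Lambda},\qquad c=\frac{\tilde c}{\lambda\Lambda}.
\end{equation}
Conversely, each eigenvalue $\eps>-2\lambda$ gives a bound state of
Eq.~(\ref{esc}). The expansion starts with $\eps_0=2N$ and
$\eps_1=\tilde Be^{-\tilde c}$.

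\begin{theorem}\label{T3}
Fix $\tilde B$, $\tilde c$, $n$ and $\ell$, and let $\eps(\lambda)$ be the
eigenvalue of case (Y) with $n$ nodes. Take $\sigma_0$ and $\kappa$ small
enough, $M$ large enough, and then $m$ large enough. Then Eq.~(\ref{con})
holds for $F(\mu)=\eps(\lambda(\mu))$ at $\lambda(\mu)=\ell+\frac12$, with
remainder $O(\exp(-c_0K^{1/(m+1)}))$. Through Eq.~(\ref{parY}), this gives
every negative level of Eq.~(\ref{esc}).
\end{theorem}

\begin{proof}
The ratio $U/w$ is bounded, and $p/w\to\infty$ at both ends. So for
$\lambda>0$ the problem has discrete simple spectrum in $L^2(w\,dx)$. Its
quadratic form is analytic in $\lambda$ on a fixed domain. Hence
$\eps(\lambda)$ is analytic near the positive axis \cite[Ch.~VII]{Kato}. Now
use Proposition \ref{P1}, the map (\ref{map}) and Proposition \ref{P2}(b).
\end{proof}

\section{Summary}

For both families of potentials treated in \cite{DN}, an approximation of
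fixed accuracy has been replaced by a series that converges to the exact
level. The result covers all radial and orbital excitations. For power laws
the convergence is uniform in the coupling, through the transition from the
Coulomb regime to confinement. For the Cornell potential,
Eqs.~(\ref{rec}), (\ref{res}), (\ref{par}) and (\ref{sol}) with, say, $h=3$
contain no undetermined parameter.

The result has limits. The solutions are parametric. The constants in the
remainder bounds have not been evaluated and may depend on $n$. For $\nu<1$
we have not computed $h_\nu$. In Theorems \ref{T2} and \ref{T3} the summation
parameters are shown to exist, but no numerical values are given, and the
convergence may be slow. We make no claim that these series are faster than
direct numerical integration.

\appendix

\section{Proof of Proposition \ref{P1}}

All constants in this appendix are uniform in $b\in[0,2/\nu]$.

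\subsection*{The oscillator variable}

Define $\zeta$, with the sign of $x$, by
$\zeta^2/2=\xi(x):=\int_0^x\varphi$. Then $x'(\zeta)=\zeta/\varphi$. The
Liouville substitution $u=(x')^{1/2}v$ gives
\begin{equation}\label{osc}
v''=[\lambda^2\zeta^2-\lambda\eps W+S]\,v,\qquad
W=w\,x'^2,\quad S=U\,x'^2-\tfrac12\{x,\zeta\},
\end{equation}
where $\{x,\zeta\}$ is the Schwarzian derivative and $W(0)=1/\omega$. Let
\[
D=\{t:\ |\arg(t+\sigma)|<\delta\}.
\]
We claim that, for $\sigma,\delta$ as in the proposition, $W$ and $S$ are
analytic for $\zeta^2\in D$ and satisfy
\begin{equation}\label{WS}
|W|+|S|\le C(1+|\zeta|^2).
\end{equation}

For $\Re x$ large and negative, $|dx/d\xi+1|\le1/2$. So $\Re x$ keeps
decreasing when $\xi$ moves along any ray of direction within $\pi/6$ of the
positive axis.

For $\Re x$ large and positive and $|\Im x|\le\pi/(4\beta)$, we have
\[
p=e^{2x}(1+o(1))+be^{\beta x}(1+o(1)).
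\]
The two terms cannot cancel, so $|p|$ is comparable to
$|e^{2x}|+b|e^{\beta x}|$, and $|\xi|\le C|\varphi|$. Thus
$|dx/d\log\xi|\le C$. Starting from a large real value, we can rotate $\xi$
through a fixed angle without $x$ leaving this half-strip.

At both ends, therefore, $x(\zeta)$ is analytic for $\zeta^2$ in a region
$\{|t|>t_1,\ |\arg t|<\delta_0\}$. There $1/\varphi$, $\varphi'/\varphi$,
$\varphi''/\varphi$, $w/p$ and $U/p$ are bounded. Since $x'=\zeta/\varphi$
and $x''/x'=1/\zeta-\zeta\varphi'/\varphi^2$, Eq.~(\ref{WS}) holds in this
region. It holds near any bounded real interval by compactness. Small
$\sigma$ and $\delta$ now give the claim.

For $\nu=1$, put $y=e^x$. Then
\[
\xi=\int_1^y\frac{(z-1)\sqrt{1+bz}}{z}\,dz
\]
is a Schwarz--Christoffel map. It sends $(1,\infty)$ and $(0,1)$ to the two
sides of $[0,\infty)$. It sends $(-1/b,0)$ to the horizontal ray going right
from $\xi_1=\xi(-1/b)$, where $\Im\xi_1=-\pi$. It sends $(-\infty,-1/b)$ to
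the vertical ray going down from $\xi_1$. So it maps $\Im y>0$ conformally
onto the complement of
\[
[0,\infty)\ \cup\ \{\Re\xi\ge\Re\xi_1,\ \Im\xi\le-\pi\}.
\]
For $b=0$ the quadrant becomes the half-plane $\Im\xi\le-\pi$.

By reflection, $x(\zeta)$ is analytic for $|\Im\zeta^2|<2\pi$, with
$x'\ne0$ and $|\Im x|<\pi$. Since $x(0)=0$ and $x'(0)=\omega^{-1/2}$, the
theorems of Montel and Hurwitz give uniform bounds on $W$ and $S$ on compact
subsets. If $\sigma\tan\delta<2\pi$ is fixed and $\delta$ is small, $D$ is
covered by a compact subset of the strip $|\Im t|<2\pi$ and by the region
above. This proves the claim.

\subsection*{Eigenvalues on complex segments}

Fix $\gamma,t_0>0$. Let $t\in D$ with $|t|\ge t_0$, and suppose that
$\alpha=\arg(\lambda t)$ satisfies $|\alpha|\le\pi/2-\gamma$. Consider
Eq.~(\ref{osc}) on the segment $[-\sqrt t,\sqrt t\,]$ with Dirichlet
conditions. With $\tau=|\lambda t|^{1/2}$ and $\zeta=s\sqrt t/\tau$, it
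becomes
\begin{equation}\label{rot}
-e^{-i\alpha}v_{ss}+e^{i\alpha}s^2v=(\eps W-S/\lambda)v,\qquad v(\pm\tau)=0 .
\end{equation}
By Eq.~(\ref{WS}),
\begin{equation}\label{small}
|W-1/\omega|+|S/\lambda|\le C|\lambda|^{-1/2}(1+s^2).
\end{equation}

Let $X$ be the space with squared norm $\|v_s\|^2+\|sv\|^2$, and let $X_\tau$
consist of its elements supported in $[-\tau,\tau]$. The left side of
Eq.~(\ref{rot}) is coercive with constant $\cos\alpha$. By the Lax--Milgram
lemma it has uniformly bounded solution operators $G_\tau:X^*\to X_\tau$.
These converge strongly to $G_\infty$, because $\bigcup X_\tau$ is dense. The
embedding $J:X\to X^*$ is compact, so $G_\tau J\to G_\infty J$ in norm.

Eq.~(\ref{rot}) is equivalent to $v=\eps\mathcal Kv$, where by
Eq.~(\ref{small})
\[
\mathcal K=(1+G_\tau S/\lambda)^{-1}G_\tau W\ \longrightarrow\
\omega^{-1}G_\infty J
\]
in norm as $|\lambda|\to\infty$, uniformly in $t$ and $\alpha$. The limit is
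the inverse of a rotated harmonic oscillator. Its nonzero spectrum consists
of the simple eigenvalues $1/((2k+1)\omega)$, with eigenfunctions
$\psi_k(e^{i\alpha/2}s)$, where $\psi_k$ are the Hermite functions
\cite{Dav}.

For large $|\lambda|$ there is therefore exactly one eigenvalue
$\eps(\lambda,t)$ with $|\eps-\eps_0|<\omega$, and it tends to $\eps_0$. It is
analytic in $(\lambda,t)$, being the only zero of an analytic characteristic
function in that disc. For its eigenfunction, normalized in $L^2(ds)$,
$|\int Wv^2ds|$ is bounded below, since
$\int\psi_n(e^{i\alpha/2}s)^2ds=e^{-i\alpha/2}$.

Next we estimate the decay of $v$. Fix $0<k<1$, and put
$\Phi=\frac12ks^2\cos\alpha$ and $\tilde v=e^\Phi v$. Multiply
Eq.~(\ref{rot}) by $e^{2\Phi}\bar v$, integrate, and take real parts. The left
side is at least
\begin{multline*}
\int\Bigl[\cos\alpha\,\bigl(|\tilde v_s|^2+(s^2-\Phi_s^2)|\tilde v|^2\bigr)
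-2|\Phi_s\sin\alpha|\,|\tilde v_s|\,|\tilde v|\Bigr]ds\\
\ge\int\Bigl(s^2\cos\alpha-\frac{\Phi_s^2}{\cos\alpha}\Bigr)|\tilde v|^2ds
=(1-k^2)\cos\alpha\,\|s\tilde v\|^2 .
\end{multline*}
By Eq.~(\ref{small}), $\|s\tilde v\|\le C\|\tilde v\|$ for large $|\lambda|$.
Half of $\|\tilde v\|^2$ thus comes from a fixed interval, so
$\|\tilde v\|\le C$. The differential equation on the unit intervals next to
$\pm\tau$ then gives
\[
|v_s(\pm\tau)|\le C\tau^2e^{-\Phi(\tau-1)} .
\]

Differentiating the Dirichlet problem with respect to its endpoints gives
Hadamard's formula,
\[
\lambda\,\frac{\partial\eps}{\partial\sqrt t}\int Wv^2d\zeta
=-v_\zeta(\sqrt t)^2-v_\zeta(-\sqrt t)^2 .
\]
Now $\tau^2\cos\alpha=\Re(\lambda t)$, and powers of $\tau$ and $|\lambda|$ can
be absorbed by lowering $k$. Hence, for every $k<1$ and all large
$|\lambda|$,
\begin{equation}\label{had}
|\partial_t\eps(\lambda,t)|\le Ce^{-k\Re(\lambda t)} .
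\end{equation}

\subsection*{The type and the coefficients}

For $|\arg\lambda|<\pi/2+\delta-\gamma$, let $\eps(\lambda)$ be the limit of
$\eps(\lambda,t)$ as $t\to\infty$ along a ray in $D$ on which
$|\arg(\lambda t)|\le\pi/2-\gamma/2$. By Eq.~(\ref{had}), the limit exists,
does not depend on the ray, and is analytic and bounded.

For $|\arg(-\lambda)|<\pi/2-\gamma$, put
$\eps_-(\lambda)=\eps(\lambda,-\sigma')$ with $0<\sigma'<\sigma$. In the upper
overlap, integrate Eq.~(\ref{had}) along
$t=-\sigma'+\varrho e^{-i(\delta-\gamma/2)}$, $\varrho\ge0$. This ray lies in
$D$, avoids the origin, and satisfies
$|\arg(\lambda t)|\le\pi/2-\gamma/2$. We obtain
\[
|\eps-\eps_-|\le Ce^{k\sigma'\Re\lambda}.
\]
The lower overlap is symmetric. Since $k\sigma'$ can be taken arbitrarily
close to $\sigma$, $\eps$ has type $(\sigma,\delta)$.

For real $\lambda$ and $t\to+\infty$, the normalized eigenfunctions are bounded
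in $X$. A subsequence converges in $L^2$ to a solution on the whole line with
Gaussian decay. The operator $-d^2/ds^2+s^2-\eps W+S/\lambda$ is a small form
perturbation of $-d^2/ds^2+s^2-(2n+1)$. Its zero eigenvalue is therefore
number $n$, and the solution has $n$ nodes.

It remains to identify the coefficients. With $\chi=\sqrt\lambda\,x$,
Rayleigh--Schr\"odinger theory gives a formal solution
$e^{-\omega\chi^2/2}\sum_j\lambda^{-j/2}P_j(\chi)$ of Eq.~(\ref{main}), with
polynomials $P_j$ and $\deg P_0=n$. Truncate it, cut it off smoothly, and pair
it with the exact eigenfunction. Both tend to the same Hermite function, so
the formal eigenvalue is asymptotic to $\eps(\lambda)$, as in \cite{Sim}.

The logarithmic derivative of the formal solution is
$-\omega\chi+P_0'/P_0$ plus derivatives of rational functions. Expanded at
$\chi=\infty$, it is a formal Riccati solution with leading term
$-\omega\chi$ whose coefficient of $1/\chi$ is exactly $n$. These conditions
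determine the solution and the eigenvalue, order by order. The series defined
by Eqs.~(\ref{rec}) and (\ref{res}) satisfies the same conditions, since
$M_k$ has a pole of order at most $2k+1$. The two series therefore coincide.

\section{Proof of Proposition \ref{P2}}

Choose $\sigma_2<\sigma_1<\sigma$ and $\delta_1<\delta$, close to $\sigma$ and
$\delta$. Choose a small $\eta>0$ and a large $R_1$. Let $\Gamma$ be the
boundary, oriented upwards, of
\[
\{|z|\ge R_1,\ |\arg z|\le\pi/2+\delta_1\}\ \cup\ \{\Re z\ge\mu_0+\eta\}.
\]
For $|\arg t|<\delta_1$, put
\[
Y(t)=\frac1{2\pi i}\int_\Gamma e^{zt}F(z)\frac{dz}z .
\]
Fubini's theorem and Cauchy's formula give
$F(\mu)=\mu\int_0^\infty e^{-\mu t}Y(t)\,dt$ for $\mu>\mu_0+\eta$.

The corresponding integral of $F_-$ vanishes when it is taken over the same
two rays, joined by the left arc of $|z|=R_1$. Subtract it from $Y$. What
remains consists of integrals over bounded arcs and segments, which are entire
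in $t$, and the integrals of $e^{zt}(F-F_-)/z$ over the rays. On the rays the
integrand is $O(e^{\Re z(t+\sigma_1)})$. So $Y$ is analytic for
$|\arg(t+\sigma_2)|\le\delta_1$, and there
\begin{equation}\label{bor}
|Y|+|Y'|+|Y''|\le C\exp\bigl[(\mu_0+\eta)\Re t+R_1|\Im t|\bigr].
\end{equation}
By Watson's lemma, $Y(0)=F_0$ and $Y'=\widehat F$. Hence
\begin{equation}\label{lap}
F(\mu)=F_0+\int_0^\infty e^{-\mu t}\widehat F(t)\,dt .
\end{equation}

(a) The map $t=-h\log(1-z)$ sends the unit disc into the half-strip
$\Re t>-h\log2$, $|\Im t|<\pi h/2$. By assumption, this lies in the sector
above. With $a=h(\mu_0+\eta)$, Eq.~(\ref{bor}) gives
\[
\Bigl|\frac d{dz}\widehat F(t(z))\Bigr|\le C|1-z|^{-a-1}.
\]
By Cauchy's formula on $|z|=1-1/k$, the coefficient of $z^k$ in
$\widehat F(t(z))$ is $O(k^{a-1})$. Moreover,
\[
\int_0^\infty e^{-\mu t}(1-e^{-t/h})^kdt=\frac{h\,k!}{(h\mu)_{k+1}}
=O(k^{-h\mu}).
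\]
So Eq.~(\ref{lap}) may be integrated term by term, and the tail is
$O(K^{a-h\mu})$. The generating function
\[
\frac{[-\log(1-z)]^j}{j!}=\sum_k\genfrac{[}{]}{0pt}{}{k}{j}\frac{z^k}{k!}
\]
gives the coefficients $A_k$.

(b) The map $t=\sigma_0[(1-z)^{-1/m}-1]$ sends the disc into
$|\arg(t+\sigma_0)|<\pi/(2m)$. For $\sigma_0\le\sigma_2$ and large $m$,
Eq.~(\ref{bor}) gives
\[
|\widehat F(t(z))|\le C\exp\bigl(a|1-z|^{-1/m}\bigr),\qquad
a=\sigma_0\Bigl(\mu_0+\eta+\frac{\pi R_1}{2m}\Bigr).
\]
Choose $\eta$, $m$ and $a'$ so that $a<a'<\sigma_0\mu$. Define
\[
\Theta_k(a)=\min_{\varrho>0}\bigl(k\varrho+a\varrho^{-1/m}\bigr)
=c_m\,a^{m/(m+1)}k^{1/(m+1)},\qquad c_m>0 .
\]
Cauchy's estimate on $|z|=e^{-\varrho}$ gives $|T_k|\le Ce^{\Theta_k(a)}$.
Writing $\varrho=(1+t/\sigma_0)^{-m}$ in the integrand of $I_k$ gives
$I_k\le Ce^{-\Theta_k(a')}$. Termwise integration is again justified, and the
tail has the stated bound.

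\section{Absence of Level Crossing}

We prove the first statement of Theorem \ref{T1}. Let $0<\nu<1$ at first.
Write $x=x_1+ix_2$, $Q=\lambda^2-\Lambda^2f$, $\theta=\arg\lambda$ and
$\vartheta=\arg\Lambda$.

For $\Re\lambda>0$ and $\Re\Lambda>0$, the equation $u''=Qu$ has a solution
$u_-\sim e^{\lambda x}$ at $-\infty$ and a solution $u_+$ that is recessive at
$+\infty$. Both are entire in $x$ and analytic in the parameters. As
$x_1\to+\infty$, the Liouville--Green form of $u_+$ holds in closed substrips
of $|2\vartheta+\beta x_2|<3\pi$, locally uniformly in the parameters
\cite[Ch.~6]{Olv}. In those substrips $u_+$ has no zeros for large $x_1$. It
decays if $|2\vartheta+\beta x_2|<\pi$.

Let $\mathcal W(\lambda,\Lambda)$ be the Wronskian of $u_\pm$. At a zero of
$\mathcal W$, the eigenfunction $u=u_-$ satisfies
\begin{equation}\label{en}
\|u'\|^2+\lambda^2\|u\|^2=\Lambda^2\int_{\mathbb R}f|u|^2dx .
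\end{equation}
For real parameters $\int fu^2>0$. So the roots $\Lambda_n(\lambda)$ are
simple, and $d\Lambda_n/d\lambda>0$.

Let $\mathcal S$ be the set of zeros of $\mathcal W$ with
$\theta,\vartheta\in(0,\pi/2)$. For non-real $\lambda$, Eq.~(\ref{en})
excludes real $\Lambda$. Together with $f\le1$, it also gives
\begin{equation}\label{apr}
0<\vartheta<\theta,\qquad |\Lambda|\ge\Re\lambda\qquad\text{on }\mathcal S .
\end{equation}

\paragraph{Step 1: two lines without zeros.}
On a horizontal line, the current $j=\Im(\bar uu')$ satisfies
$\partial j/\partial x_1=|u|^2\Im Q$ and $j(-\infty)=0$. Take a point of
$\mathcal S$. On the line $x_2=-\vartheta$,
\[
\Im Q=\Im\lambda^2-|\Lambda|^2\bigl[a_1e^{x_1}\sin\vartheta
+be^{\beta x_1}\sin\nu\vartheta\bigr].
\]
This changes sign once, from positive to negative, and $j(+\infty)=0$. Hence
$j>0$ on the whole line. On the line $x_2=\pi-\vartheta$,
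\[
\Im Q=\Im\lambda^2+|\Lambda|^2\bigl[a_1e^{x_1}\sin\vartheta
+be^{\beta x_1}\sin\nu(\pi-\vartheta)\bigr]>0,
\]
so again $j>0$. The coefficient $a_2$, whose sign is that of the energy, drops
out of both formulae.

Let $Z$ be the number of zeros of $u$ in the strip
$-\vartheta<x_2<\pi-\vartheta$. In its closure,
$|2\vartheta+\beta x_2|\le(2+\nu)\pi<3\pi$. Zeros can therefore neither cross
the two lines nor escape to infinity. So $Z$ is finite and locally constant
on $\mathcal S$.

We shall also use the following remark. Consider a sequence of points of
$\mathcal S$, and suppose that $u$ and the lower line converge, possibly after
a translation of $x$. If the limit of $u$ has a simple zero on the limiting
line, then the nearby zero of $u$ eventually lies above the lower line.
Indeed, a zero at a distance $d\to0$ below it would give
$u'/u=1/(id)+O(1)$ at the nearest point of the line. This contradicts $j>0$.

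\paragraph{Step 2: real parameters.}
We show that for real $\lambda$ and $\Lambda=\Lambda_n(\lambda)$, $u$ has no
zeros in $0<x_2\le\pi$. Now
\[
\Im Q=\Lambda^2\bigl[-a_1e^{x_1}\sin x_2-a_2e^{2x_1}\sin2x_2
+be^{\beta x_1}\sin\beta x_2\bigr].
\]
For $0<x_2<\pi/\beta$, this changes sign exactly once, by Descartes' rule.
Since $j(\pm\infty)=0$, we get $j\ne0$. For $x_2=\pi$ it is positive, so
$j>0$. The number of zeros in $0<x_2\le\pi$ is therefore finite and
independent of $b$.

We compute it at $b=1/(\nu+1)$, where $a_2=0$. Suppose there is a zero with
$\pi/\beta\le x_2\le\pi$. Then $\int(|u'|^2+Q|u|^2)\,dx_1=0$ on the half-line
to its left. So a combination of
\[
1,\qquad e^{i(x_2-\pi)},\qquad e^{i(\beta x_2-2\pi)}
\]
with positive coefficients vanishes. At $x_2=\pi/\beta$ only the second number
is non-real. For $\pi/\beta<x_2\le\pi$ the three phases lie in an interval of
length less than $\pi$. Both cases are impossible.

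Hurwitz's theorem and the remark in Step 1 now show that $Z=n$ at all points
of $\mathcal S$ close to a real point $(\lambda,\Lambda_n(\lambda))$.

\paragraph{Step 3: no escape to infinity.}
Take a sequence in $\mathcal S$ with fixed $Z$ and with
$\lambda\to\lambda_*$, $\Re\lambda_*>0$. We claim that $\Lambda$ stays bounded.
If not, pass to a subsequence with $|\Lambda|\to\infty$ and
$\vartheta\to\vartheta_*<\pi/2$. In the variable $z=x+\log(a_1\Lambda^2)$,
\[
Q=\lambda^2-e^z+O\bigl(|\Lambda|^{-2}|e^{2z}|\bigr)
\]
for $\Re z$ bounded above. Normalize $u\sim e^{\lambda z}$. By the Volterra
equation from $-\infty$, $u$ converges locally uniformly to a multiple $u_*$
of the Bessel function $J_{2\lambda_*}(2e^{z/2})$. The strip becomes
$\vartheta<\Im z<\pi+\vartheta$.

Suppose $\vartheta_*>0$. On the line $\Im z=\vartheta_*$ we have
$u_*'/u_*\sim-ie^{z/2}$ as $\Re z\to+\infty$. This has negative imaginary
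part, which contradicts $j>0$.

Suppose $\vartheta_*=0$. The function $u_*$ has infinitely many simple zeros,
given by $2e^{z_k/2}=(k+\lambda_*-\frac14)\pi+o(1)$. If $\Im\lambda_*>0$, they
lie in $0<\Im z<\pi$ for large $k$. If $\lambda_*$ is real, they are real, and
the remark in Step 1 applies. In either case $Z\to\infty$, a contradiction.

\paragraph{Step 4: conclusion.}
The set $\mathcal S_n=\{Z=n\}$ is open and closed in $\mathcal S$. By
Eq.~(\ref{apr}) and Step 3, its projection to the quadrant $0<\theta<\pi/2$ is
proper. By Rouch\'e's theorem, the number of its points over $\lambda$,
counted with their multiplicities as roots of $\mathcal W(\lambda,\cdot)$, is
finite and constant.

Let $\lambda$ approach a real point $\lambda_*>0$. By Eq.~(\ref{apr}) and
Step 3, these roots accumulate only at real roots $\Lambda_k(\lambda_*)$. By
Step 2, $k=n$. The root $\Lambda_n(\lambda_*)$ is simple. Its continuation
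belongs to $\mathcal S_n$, because $d\Lambda_n/d\lambda>0$. The constant is
therefore one.

Thus $\mathcal S_n$ is the graph of an analytic function on the quadrant, which
continues $\Lambda_n$. By reflection, $\Lambda_n$ is analytic for
$\Re\lambda>0$, with $\Re\Lambda_n>0$.

Finally, let $\nu\uparrow1$ at fixed $b\in(0,2)$. For real $\lambda$, the simple
root $\Lambda_n(\lambda)$ depends continuously on $\nu$. Functions with
positive real part form a normal family, so Vitali's theorem gives the
statement for $\nu=1$.

\begin{thebibliography}{99}
\bibitem{Cor} E. Eichten, K. Gottfried, T. Kinoshita, K.D. Lane and T.-M. Yan,
Phys. Rev. D {\bf 17} (1978) 3090.
\bibitem{Ad} J. Adamowski, Phys. Rev. A {\bf 31} (1985) 43.
\bibitem{DN} M. Dineykhan and R.G. Nazmitdinov, {\it Analytic Solutions to the
Problem of Coulomb and Confining Potentials}, arXiv preprint (March 1999).
\bibitem{Hall} H. Ciftci, R.L. Hall and Q.D. Katatbeh, arXiv:math-ph/0305018;
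R.L. Hall and Q.D. Katatbeh, arXiv:math-ph/0107015 and math-ph/0305020.
\bibitem{AFM} B. Silvestre-Brac, C. Semay and F. Buisseret, {\it The auxiliary
field method in quantum mechanics}, J. Phys. Math. {\bf 4} (2012) P120601.
\bibitem{dVT} J.C. del Valle and A.V. Turbiner, arXiv:2610.36421.
\bibitem{Civ} O. Civitarese, S. Fassari, M. Gadella and F. Rinaldi,
arXiv:2603.08004.
\bibitem{Nap} M. Napsuciale et al., {\it Complete analytical solution to the
Cornell potential and heavy quarkonium structure}, arXiv:2501.10786.
\bibitem{IPS} T. Imbo, A. Pagnamenta and U. Sukhatme, Phys. Rev. D {\bf 29}
(1984) 1669.
\bibitem{Pop} V.M. Vainberg, V.D. Mur, V.S. Popov, A.V. Sergeev and
A.V. Shcheblykin, Teor. Mat. Fiz. {\bf 74} (1988) 399.
\bibitem{KT} D.A. Kulikov and R.S. Tutik, arXiv:quant-ph/0609066.
\bibitem{BB} N.E.J. Bjerrum-Bohr, arXiv:quant-ph/0302107.
\bibitem{LMSW} J.J. Loeffel, A. Martin, B. Simon and A.S. Wightman,
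Phys. Lett. B {\bf 30} (1969) 656.
\bibitem{GKS} R. Guida, K. Konishi and H. Suzuki, Ann. Phys. {\bf 249} (1996)
109.
\bibitem{DDP} E. Delabaere, H. Dillinger and F. Pham, J. Math. Phys. {\bf 38}
(1997) 6126.
\bibitem{BRS} B. Bucciotti, T. Reis and M. Serone, arXiv:2309.02505.
\bibitem{DLS} T.M. Dunster, D.A. Lutz and R. Sch\"afke, Proc. R. Soc. Lond. A
{\bf 440} (1993) 37.
\bibitem{Nem} G. Nemes, arXiv:2004.13367.
\bibitem{GM} H. Grosse and A. Martin, Phys. Rep. {\bf 60} (1980) 341;
{\it Particle Physics and the Schr\"odinger Equation} (Cambridge University
Press, 1997).
\bibitem{Bal} W. Balser, {\it Formal Power Series and Linear Systems of
Meromorphic Ordinary Differential Equations} (Springer, 2000).
\bibitem{Wen} E.J. Weniger, arXiv:1005.0466.
\bibitem{Cal} E. Caliceti, M. Meyer-Hermann, P. Ribeca, A. Surzhykov and
U.D. Jentschura, arXiv:0707.1596.
\bibitem{Kato} T. Kato, {\it Perturbation Theory for Linear Operators}
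(Springer, 1966).
\bibitem{Dav} E.B. Davies, Proc. R. Soc. Lond. A {\bf 455} (1999) 585.
\bibitem{Sim} B. Simon, Ann. Inst. H. Poincar\'e A {\bf 38} (1983) 295.
\bibitem{Olv} F.W.J. Olver, {\it Asymptotics and Special Functions}
(Academic Press, 1974).
\end{thebibliography}

\end{document}
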